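\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normcb}[1]{\|#1\|_{\mathrm{cb}}}
\newcommand{\MAX}{\operatorname{MAX}}
\newcommand{\OA}{\operatorname{OA}}
\newcommand{\tr}{\operatorname{tr}}

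\begin{document}

\title{Norming Degree and a Characterization of Automatic Complete
Boundedness for Isomorphisms of Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L30, 46L07, 47L55}
\keywords{completely bounded isomorphism, norming algebra, similarity degree}

\begin{abstract}
Pitts proved that a bounded isomorphism $u$ onto an operator algebra $\B$
with a norming $C^*$-subalgebra satisfies
$\normcb{u}\le\norm{u}\norm{u^{-1}}^4$. We replace his hypothesis by an
intrinsic condition on $\B$ which is necessary and sufficient for every
bounded epimorphism onto $\B$ to be completely bounded. Whenever this
happens there is an estimate $\normcb{u}\le K\norm{u}\norm{u^{-1}}^d$, and we
identify the infimum of the possible exponents. We show that Pitts' bound
is attained for all values of $\norm{u}$ and $\norm{u^{-1}}$. It can be
replaced by $\frac4\pi\norm{u}\norm{u^{-1}}^2$ if the norming subalgebra is
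abelian, and by $\norm{u^{-1}}$ if $\B$ is a $C^*$-algebra, and both of these
bounds are optimal. The last bound also holds for the noncommutative disk
algebras and analytic Toeplitz algebras, which have no norming
$C^*$-subalgebra.
\end{abstract}
\maketitle

\section{Introduction and the Norming Degree}

A bounded isomorphism $u:\A\to\B$ of operator algebras may fail to be
completely bounded, but for certain target algebras $\B$ this never happens.
Following Pop, Sinclair and Smith~\cite{PSS}, say that a subalgebra $\D$
\emph{$\lambda$-norms} $\B$ if $\lambda\norm{X}\le\sup\norm{RXC}$ for every
square matrix $X$ over $\B$, where $R$ and $C$ range over the contractive rows
and columns over $\D$. When $\lambda=1$, one says that $\D$ \emph{norms} $\B$.
Pitts~\cite[Theorem~1.4]{Pitts} showed that if some $C^*$-subalgebra
$\lambda$-norms $\B$, then
\begin{equation}\label{pitts}
\normcb{u}\le\lambda^{-1}\norm{u}\norm{u^{-1}}^4 .
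\end{equation}
He applied this to representations of $C^*$-algebras, to CSL algebras and to
subalgebras of $C^*$-diagonals.

In this note we determine exactly which algebras $\B$ have the property that
all bounded epimorphisms onto $\B$ are completely bounded
(Theorem~\ref{main}). It turns out that this qualitative property always
forces an estimate of the same shape as \eqref{pitts}. In Section~2 we
recover \eqref{pitts} and find the optimal estimate in three cases: $\B$ is
normed by a $C^*$-subalgebra, $\B$ is normed by an abelian $C^*$-subalgebra,
and $\B$ is a $C^*$-algebra. We then treat some algebras outside the scope of
\eqref{pitts}, and show that no single exponent serves for all $\B$.

Operator algebras are norm closed and have an identity of norm one, so
isomorphisms have norm at least one. Their quotients by proper closed ideals
are again operator algebras~\cite{BRS}. Linear maps are applied to matrices
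entrywise, with no change of notation. We refer to~\cite{Paulsen,PisierOS}
for operator space theory.

The following definition combines norming with the factorizations of Blecher
and Paulsen~\cite{BP} and Pisier~\cite{PisierDeg}.

\begin{definition}
A matrix over $\B$ has \emph{length $l$} if it can be written as
$\alpha_0D_1\alpha_1\cdots D_l\alpha_l$, where the $\alpha_i$ are contractive
rectangular scalar matrices and the $D_i$ are contractive diagonal matrices
over $\B$.

Let $X\in M_n(\B)$. A \emph{word of type $(k,l)$} in $X$ is an element of $\B$
of the form
\[ w=\alpha_0Z_1\alpha_1\cdots Z_{k+l}\alpha_{k+l}. \]
Here the $\alpha_i$ are contractive scalar matrices, the first a row and the
last a column; $k$ of the $Z_i$ are ampliations $X\oplus\cdots\oplus X$; and
the other $l$ are contractive diagonal matrices over $\B$. For real $d\ge0$
put
\[ \mu_d(X)=\sup\{\norm{w}^{1/k}: w\text{ is a word of type $(k,l)$ in $X$},\
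k\ge1,\ l\le dk\}. \]
Then $\mu_d$ is positively homogeneous and $\mu_d(X)\le\norm{X}$. For
$\lambda>0$, we say that $\B$ is \emph{$\lambda$-normed in degree $d$} if
$\lambda\norm{X}\le\mu_d(X)$ for all $n$ and all $X\in M_n(\B)$. The
\emph{norming degree} $\deg\B$ is the infimum of the numbers $d$ for which
this holds with some $\lambda>0$.
\end{definition}

We need three known facts. Part (a) is due to Paulsen (see
\cite[(0.4)]{PisierDeg}). Part (b) is the factorization theorem for complete
contractions $M_n\to M_{p,q}$ \cite[Chapter~8]{Paulsen}. For (c), see
\cite[Lemma~1.5 and Remark~1.9]{PisierDeg} or \cite[Chapter~6]{PisierOS}.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] Every matrix of norm less than one over the maximal operator space
$\MAX(\B)$ has length one.
\item[(b)] For $X\in M_n(\B)$, define $\widehat X:M_n^*\to\B$ by
$\widehat X(\omega)=(\omega\otimes\mathrm{id})(X)$. Then
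$\normcb{\widehat X}=\norm{X}$. The image under $\widehat X$ of a contractive
matrix has the form $\alpha(X\oplus\cdots\oplus X)\beta$, with $\alpha,\beta$
scalar contractions.
\item[(c)] The unital tensor algebra of an operator space $E$ is dense in an
operator algebra $\OA(E)$ in which, for each $N$, the subspace $E^{\otimes N}$
carries the Haagerup matrix norms and the natural projection onto it is
completely contractive.
\end{enumerate}
\end{theorem}

Here is our main result. It is a counterpart, for maps \emph{onto} an
algebra, of Pisier's theorem relating similarity degree and
length~\cite{PisierDeg}, which concerns maps defined \emph{on} an algebra.
The use of $\OA(E)$ is taken from that paper, and the proof that (ii) implies
(iii) extends the calculation in~\cite{Pitts}.

\begin{theorem}\label{main}
For an operator algebra $\B$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every bounded epimorphism of an operator algebra onto $\B$ is
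completely bounded.
\item[(ii)] $\B$ is $\lambda$-normed in degree $d$ for some $\lambda>0$ and
$d\ge0$.
\item[(iii)] There are $K,d\ge0$ such that
$\normcb{u}\le K\norm{u}\norm{u^{-1}}^d$ for every bounded isomorphism $u$ of
an operator algebra onto $\B$.
\end{enumerate}
If \textup{(ii)} holds, then \textup{(iii)} holds with the same $d$ and with
$K=\lambda^{-1}$. The infimum of the exponents possible in \textup{(iii)} is
$\deg\B$.
\end{theorem}

The proof requires some notation and two lemmas. Given operator spaces $E_i$
and linear maps $\phi_i:E_i\to\B$, their \emph{product} is the map
$e_1\otimes\cdots\otimes e_N\mapsto\phi_1(e_1)\cdots\phi_N(e_N)$ on the
algebraic tensor product, equipped with the Haagerup norms. Its completely
bounded norm is
\begin{equation}\label{haag}
\sup\norm{\phi_1(Y_1)\cdots\phi_N(Y_N)},
\end{equation}
taken over contractive matrices $Y_i$ over $E_i$ of compatible sizes. Its
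norm is the same supremum with $Y_1$ a row and $Y_N$ a column. We write
$\phi^{[N]}$ for the product of $N$ copies of $\phi$, and put
\[ \gamma(\phi)=\sup_{N\ge1}\norm{\phi^{[N]}}^{1/N}. \]
For $\phi:E\to\B$ and $\psi:F\to\B$, let $\phi\dotplus\psi$ be the map
$(e,f)\mapsto\phi(e)+\psi(f)$ on $E\oplus_\infty F$. By \eqref{haag},
$\norm{(\phi\dotplus\psi)^{[N]}}$ is at most the sum of the norms of the $2^N$
products of $N$ factors chosen from $\phi$ and $\psi$. Finally,
$\iota:\MAX(\B)\to\B$ denotes the identity map. It satisfies
$\gamma(\iota)=1$.

\begin{lemma}\label{extend}
Suppose $\phi:E\to\B$ is surjective and $\gamma(\phi)<c$. Then $\phi/c$ extends
to an epimorphism $q:\OA(E)\to\B$ with $\norm{q}\le(1-\gamma(\phi)/c)^{-1}$,
and $\normcb{\phi^{[N]}}\le c^N\normcb{q}$ for all $N\ge1$.
\end{lemma}

\begin{proof}
The unital homomorphism extending $\phi/c$ to the tensor algebra agrees with
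$c^{-N}\phi^{[N]}$ on $E^{\otimes N}$. Both estimates follow from
Theorem~\ref{known}(c), the first by summing a geometric series.
\end{proof}

To show that (i) implies (ii), we must combine infinitely many badly normed
matrices into one epimorphism. The difficulty is that the hypothesis on each
matrix says nothing about words which mix them. The next lemma uses (i)
itself to control such words.

\begin{lemma}\label{glue}
Assume that $\B$ satisfies \textup{(i)}. Let $E=\MAX(\B)\oplus_\infty F$ with
$F$ finite dimensional, and let $\phi:E\to\B$ be an extension of $\iota$ with
$\gamma(\phi)<2$. For every $M>0$ there are $d,\delta>0$ such that
$\gamma(\phi\dotplus\widehat X)<2$ whenever $\norm{X}\le M$ and
$\mu_d(X)\le\delta$.
\end{lemma}

\begin{proof}
Choose $c_1$, $c_2$ and $\eps>0$ with $1\le\gamma(\phi)<c_1<c_2<2-\eps$. By
Lemma~\ref{extend} and (i), there is $K\ge1$ such that
\begin{equation}\label{runs}
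\normcb{\phi^{[N]}}\le Kc_1^N\qquad(N\ge1).
\end{equation}
Since $F$ is finite dimensional, $\phi$ is completely bounded as a map into
$\MAX(\B)$. Let $L>1$ exceed its completely bounded norm as such a map. Choose
$d>0$ with $K^2M(c_1/c_2)^d\le\eps$, and put $\delta=\eps L^{-d}$.

Let $X$ be as in the statement, and let $\Pi$ be a product, in any order, of
$k$ copies of $\widehat X$ and $l$ copies of $\phi$. We claim that
$\norm{\Pi}\le\eps^kc_2^l$. This is clear if $k=0$, so let $k\ge1$.

Suppose $l\le dk$. By Theorem~\ref{known}(a) and (b), each element of $\B$
occurring in the formula for $\norm{\Pi}$ is $L^l$ times a word of type $(k,l)$
in $X$. Hence $\norm{\Pi}\le L^{dk}\delta^k=\eps^k$.

Suppose $l>dk$. The copies of $\phi$ form at most $k+1$ consecutive runs.
Applying \eqref{runs} to each run gives
\[ \norm{\Pi}\le K^{k+1}M^kc_1^l
\le\bigl(K^2M(c_1/c_2)^d\bigr)^kc_2^l\le\eps^kc_2^l. \]
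This proves the claim. Summing over all products of $N$ factors, we obtain
$\norm{(\phi\dotplus\widehat X)^{[N]}}\le(c_2+\eps)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(ii)$\Rightarrow$(iii). Put $v=u^{-1}$. If $D$ is a contractive diagonal
matrix, then $\norm{v(D)}\le\norm{v}$. So a word $w$ of type $(k,l)$ in $X$
satisfies
\[ \norm{w}\le\norm{u}\norm{v(w)}\le\norm{u}\norm{v}^l\norm{v(X)}^k. \]
Since $\norm{u},\norm{v}\ge1$, taking $k$th roots gives
$\lambda\norm{X}\le\mu_d(X)\le\norm{u}\norm{v}^d\norm{v(X)}$.

(iii)$\Rightarrow$(i). Pass to the quotient by the kernel and use the open
mapping theorem.

(i)$\Rightarrow$(ii). Suppose (i) holds and (ii) fails. By homogeneity, for
all $M,d,\delta>0$ there is a matrix $X$ with $\norm{X}=M$ and
$\mu_d(X)\le\delta$. Starting from $\iota$ and applying Lemma~\ref{glue}
repeatedly, we find matrices $X_1,X_2,\dots$ with $\norm{X_m}=m$ such that
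\[ \phi_m=\iota\dotplus\widehat X_1\dotplus\cdots\dotplus\widehat X_m
\quad\text{satisfies}\quad\gamma(\phi_m)<2\qquad(m\ge1). \]
Let $E$ be the completion of the union of the domains of the $\phi_m$, and let
$\phi:E\to\B$ be their common continuous extension. By \eqref{haag} and
density, $\gamma(\phi)\le2$. On the other hand,
$\normcb{\phi}\ge\normcb{\widehat X_m}=m$ for every $m$. Lemma~\ref{extend},
with $c=3$, gives a bounded epimorphism onto $\B$ which is not completely
bounded. This contradicts (i).

It remains to show that if (iii) holds with constant $K$ and exponent $e$,
then $\deg\B\le e$. Let $d>e$, and choose $b\ge1$ with $b^d/4>2K(4b)^e$. We
claim that $\B$ is $b^{-d}$-normed in degree $d$. If not, there is $X$ with
$\norm{X}=b^d$ and $\mu_d(X)\le1$. A product of $k$ copies of $\widehat X$ and
$l$ copies of $b^{-1}\iota$ has norm at most $\mu_d(X)^k\le1$ if $l\le dk$, and
at most $b^{dk-l}\le1$ otherwise. So $\phi=b^{-1}\iota\dotplus\widehat X$ has
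$\gamma(\phi)\le2$. Apply Lemma~\ref{extend} with $c=4$. The induced
isomorphism $u:\OA(E)/\ker q\to\B$ has $\norm{u}\le2$, $\norm{u^{-1}}\le4b$
and $\normcb{u}\ge b^d/4$, contrary to the choice of $b$.
\end{proof}

Applying the theorem to an isomorphism and to its inverse extends
\cite[Corollary~1.5]{Pitts}.

\begin{corollary}
If each of $\B_1$ and $\B_2$ is $1$-normed in some degree, then every
isometric isomorphism of $\B_1$ onto $\B_2$ is completely isometric. It
therefore extends to a $*$-isomorphism of the $C^*$-envelopes.
\end{corollary}

\section{Applications}

We now compute or estimate the norming degree for several classes of
algebras. The projection onto a subspace $F$ is written $P_F$, and
$\xi\eta^*$ is the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$.

\subsection{Applications to Algebras with a Norming $C^*$-Subalgebra}

Pitts' proof of \eqref{pitts} rests on the row and column estimate
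\cite[Lemma~7.7]{PisierSim}. We need the corresponding factorization.
Dickson~\cite[Theorem~2.6]{Dickson} proved that rows over a $C^*$-algebra have
length two up to a constant less than $55$. Part (a) below gives constant one,
by a proof which borrows the polar decomposition step from the usual proof of
the row estimate. Part (b) is a factorization form of the complex little
Grothendieck theorem, with the standard Gaussian proof.

\begin{lemma}\label{columns}
Let $C=(c_j)_{j=1}^n$ be a contractive column or row over a unital
$C^*$-algebra $\D$.
\begin{enumerate}
\item[(a)] $C$ is a norm limit of matrices of length two over $\D$.
\item[(b)] If $\D$ is abelian, then $\frac{\sqrt\pi}2C$ is a norm limit of
matrices of length one over $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking adjoints it suffices to treat columns, and by adding an entry we
may assume $\sum c_j^*c_j=1$.

Let $W=\sum_s1_{A_s}d_s$ be a simple function from a probability space to the
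unit ball of $\D$, and let $(f_j)$ be a finite orthonormal system in $L^2$.
Then the column $(\bbE(f_jW))_j$ has length one. Indeed, it equals
$\alpha\operatorname{diag}(d_s)\beta$, where $\beta_s=\bbP(A_s)^{1/2}$ and
$\alpha_{js}=\bbP(A_s)^{-1/2}\bbE(f_j1_{A_s})$, and $\alpha$ is a contraction by
Bessel's inequality.

(a) Put $h_j=|c_j|$. The contractions $v_j=c_j(h_j+\eps)^{-1}$ satisfy
$v_jh_j\to c_j$ as $\eps\to0$. So it suffices to approximate $(v_jh_j)_j$ for
fixed contractions $v_j$. Fix $T>0$, let $N$ be large, and put
$\delta=(T/N)^{1/2}$. Implied constants below depend only on $n$ and $T$. Take
independent random signs $\eps_{tj}$ ($1\le t\le N$, $1\le j\le n$), and define
unitaries
\[ U_t=\exp\Bigl(i\delta\sum_j\eps_{tj}h_j\Bigr),\qquad
W_t=U_1\cdots U_t,\qquad W_0=1. \]
Since $\sum h_j^2=1$,
\[ M:=\bbE U_t=e^{-\delta^2/2}1+O(\delta^3),\qquad
G_j:=\bbE(\eps_{tj}U_t)=i\delta h_j+O(\delta^2). \]
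As $M$ is a contraction, $M^m=e^{-m\delta^2/2}1+O(\delta)$ for $m\le N$.

For each $t$, let $A$ run over the atoms of the algebra generated by the signs
before time $t$. The functions $\bbP(A)^{-1/2}1_A\eps_{tj}$ are orthonormal.
By the observation above, applied to $W_N$, the column with entries
\[ \bbP(A)^{1/2}\,W_{t-1}(A)\,G_jM^{N-t}, \]
indexed by $(t,A,j)$, has length one. Multiply the entry $(t,A,j)$ on the left
by the contraction $-iv_jW_{t-1}(A)^*$. Then, for each $j$, sum over $(t,A)$
with weights $p_t\bbP(A)^{1/2}$, where $p_t=\delta e^{-(N-t+1)\delta^2/2}$.
Since $\sum p_t^2\le1$, this summation is given by a scalar contraction. The
resulting column has length two, and its $j$th entry is
\[ -iv_jG_j\sum_tp_tM^{N-t}
=v_jh_j\,\delta^2\sum_{m=1}^Ne^{-m\delta^2}+O(\delta). \]
This tends to $(1-e^{-T})v_jh_j$ as $N\to\infty$. Now let $T\to\infty$.

(b) Let $g_j$ be independent standard complex Gaussian variables. Put
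$G=\sum g_jc_j$ and $W=G(|G|+\eps)^{-1}$. At each point of the spectrum of
$\D$, $G$ is standard Gaussian and $g_j-\overline{c_j}G$ is independent of $G$.
Hence
\[ \bbE(\overline{g_j}W)=c_j\,\bbE\frac{|g_1|^2}{|g_1|+\eps}
\longrightarrow c_j\,\bbE|g_1|=\frac{\sqrt\pi}2c_j\qquad(\eps\to0). \]
Since $W$ is a continuous function of $(g_j)$, it is an $L^2$ limit of simple
functions with values in the unit ball, and the observation applies.
\end{proof}

\begin{theorem}\label{normed}
Suppose that a $C^*$-subalgebra $\D$ $\lambda$-norms $\B$. Then $\B$ is
$\lambda$-normed in degree $4$, so that \eqref{pitts} holds. If $\D$ is
abelian, then $\B$ is $\frac\pi4\lambda$-normed in degree $2$, and every bounded
isomorphism $u$ onto $\B$ satisfies
\begin{equation}\label{abelian}
\normcb{u}\le\frac4{\pi\lambda}\norm{u}\norm{u^{-1}}^2.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{columns} to $\D+\bbC1$. For contractive $R$ and $C$ over $\D$,
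the element $RXC$ is a limit of words of type $(1,4)$ in $X$. In the abelian
case, $\frac\pi4RXC$ is a limit of words of type $(1,2)$.
\end{proof}

In particular, \eqref{abelian} holds with $\lambda=1$ for CSL algebras, and for
subalgebras of $C^*$-diagonals which contain the diagonal; see
\cite[Theorem~2.7]{PSS} and \cite[Lemma~2.15]{Pitts}. Neither estimate in
Theorem~\ref{normed} can be improved, in the following sense.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] There is an algebra $\B$, normed by a $C^*$-subalgebra, such that for
all $a,b\ge1$ some isomorphism $u$ onto $\B$ has $\norm{u}=a$,
$\norm{u^{-1}}=b$ and $\normcb{u}=ab^4$. Thus $\deg\B=4$.
\item[(b)] There is a CSL algebra $\B$ with $\deg\B=2$ for which the least
constant in the estimate $\normcb{u}\le K\norm{u}\norm{u^{-1}}^2$ is $K=4/\pi$.
\end{enumerate}
\end{theorem}

The examples are direct sums of similarities. Each similarity preserves one
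matrix coefficient, and all of them shrink one fixed matrix.

\begin{lemma}\label{levels}
Let $(Q_i)$ be a finite family of projections with sum $I$, indexed by
integers. Let $c\ge1$ and $S=\sum c^{-i}Q_i$. If $Q_iwQ_j=0$ whenever
$j\ge i+2$, then $\norm{SwS^{-1}}\le c\norm{w}$.
\end{lemma}

\begin{proof}
The polynomial $\sum z^{1+i-j}Q_iwQ_j$ has norm $\norm{w}$ on the unit circle,
and its value at $1/c$ is $c^{-1}SwS^{-1}$.
\end{proof}

For a unital $C^*$-algebra $\C\subseteq B(\H)$, put
\[ \B_\C=\left\{\begin{pmatrix}x&y\\0&z\end{pmatrix}:
x,z\in\C,\ y\in B(\H)\right\}. \]
If $\C$ has a cyclic vector, then so does $\C\oplus\C$, which therefore norms
$\B_\C$ by \cite[Theorem~2.7]{PSS}. For $w\in\B_\C$ and $a\ge1$, let $w_a$ be
obtained by replacing $y$ with $y/a$. The map $w\mapsto w_a$ is a contractive
automorphism, and both the norm and the completely bounded norm of its
inverse equal $a$.

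\begin{lemma}\label{construct}
Let $E\subseteq\H$ have dimension $n$, and let $\kappa,m\ge0$. Suppose that for
each subspace $F\subseteq\H$ with $\dim F\le2$ there is a subspace
$E_F\subseteq E\cap F^\perp$ such that
\[ \dim E_F\ge n-m\qquad\text{and}\qquad
\norm{P_FxP_{E_F}}\le\kappa\norm{x}\quad(x\in\C). \]
Then for all $a,c\ge1$ there is an isomorphism $u$ onto $\B_\C$ with
\[ \norm{u}\le a,\qquad\norm{u^{-1}}\le c+\kappa(c+c^2),\qquad
\normcb{u}\ge\frac a{c^{-4}+m/n}. \]
\end{lemma}

\begin{proof}
Let $S_F$ act as $1$ on $F$, as $c^{-2}$ on $E_F$, and as $c^{-1}$ on
$(F\oplus E_F)^\perp$. For subspaces $F,G$ of dimension at most two, put
$S_{F,G}=S_F\oplus S_G^{-1}$. Define a unital homomorphism on $\B_\C$ by
\[ v(w)=\bigoplus_{F,G}S_{F,G}\,w_a\,S_{F,G}^{-1}. \]

Write $S_{F,G}=\sum_{i=-2}^2c^{-i}Q_i$. The sum of the blocks $Q_iw_aQ_j$ with
$j\ge i+2$ is $w'=P_FxP_{E_F}\oplus P_{E_G}zP_G$. Since $\C$ is self-adjoint,
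$\norm{w'}\le\kappa\norm{w}$, and conjugation by $S_{F,G}$ multiplies $w'$ by
$c^2$. Lemma~\ref{levels}, applied to $w_a-w'$, gives
$\norm{v}\le c(1+\kappa)+\kappa c^2$.

Any two vectors of $\H\oplus\H$ lie in some $F\oplus G$, on which the positive
operator $S_{F,G}$ is the identity. Hence
$\norm{v(w)}\ge\norm{w_a}\ge\norm{w}/a$. So the range of $v$ is an operator
algebra, and $u=v^{-1}$ has norm at most $a$.

Let $(\xi_i)$ be an orthonormal basis of $E$, and let
$\xi=n^{-1/2}(\xi_i)_i\in\H^n$. Let $X\in M_n(\B_\C)$ have $(i,j)$ entry
$\left(\begin{smallmatrix}0&n^{-1}\xi_i\xi_j^*\\0&0\end{smallmatrix}\right)$.
Its only nonzero corner is $\xi\xi^*$, so $\norm{X}=1$, while
\[ \norm{v(X)}=a^{-1}\sup_{F,G}\norm{S_F\xi}\norm{S_G\xi}. \]
Finally, $\norm{S_F\xi}^2=n^{-1}\tr(P_ES_F^2)\le c^{-4}+m/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Let $\C_n=M_n\otimes I$ act on $\bbC^n\otimes\bbC^n$, where it has a cyclic
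vector. Take $E=e_1\otimes\bbC^n$ and $\kappa=n^{-1/4}$. Given $F$, define a
positive operator $\sigma$ on $\bbC^n$ by
$\langle\sigma\eta,\eta\rangle=\sum_i\norm{P_F(e_i\otimes\eta)}^2$. Since
$\tr\sigma\le2$, the spectral subspace $V$ of $\sigma$ for $[0,\kappa^2]$ has
codimension at most $2\sqrt n$. For $\eta\in V$ and $x\in M_n$, the
Cauchy--Schwarz inequality gives
$\norm{P_F(xe_1\otimes\eta)}\le\kappa\norm{x}\norm{\eta}$. So
Lemma~\ref{construct} applies, with $E_F=(e_1\otimes V)\cap F^\perp$ and
$m=2\sqrt n+2$.

Let $\B$ be the $\ell^\infty$ sum of the algebras $\B_{\C_n}$. It is normed by
the $\ell^\infty$ sum of the $\C_n\oplus\C_n$. If $b=1$, use the map
$w_a\mapsto w$ on each summand. If $b>1$, then for large $n$ there is
$c_n\ge1$ with $c_n+n^{-1/4}(c_n+c_n^2)=b$, and $c_n\to b$. Use
Lemma~\ref{construct} on these summands and the identity on the others. The
direct sum $u$ has $\norm{u}\le a$, $\norm{u^{-1}}\le b$ and
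$\normcb{u}\ge ab^4$. By \eqref{pitts}, all three are equalities.

(b) Let $\C=L^\infty[0,1]$ act on $L^2[0,1]$, so that $\B=\B_\C$ is a CSL
algebra. Let $E$ be the span of $n$ independent standard complex Gaussian
variables, and fix $0<\delta<1$. For a unit vector $f\in L^2$, choose a maximal
orthonormal family $g_1,\dots,g_p$ in $E$ such that
$\int|f||g_i|>\sqrt\pi/2+\delta$ for all $i$. The $g_i$ are independent standard
Gaussians. So the functions $|g_i|-\sqrt\pi/2$ are orthogonal and have norm at
most one, and each has inner product greater than $\delta$ with $|f|$. Bessel's
inequality gives $p\le\delta^{-2}$.

Given $F$, do this for every $f$ in a $\delta$-net of its unit sphere having at
most $(3/\delta)^4$ elements. Let $E_F$ consist of the vectors in $E$ orthogonal
to $F$ and to all the chosen families. By maximality,
$\int|f||g|\le\kappa:=\sqrt\pi/2+2\delta$ for all unit vectors $f\in F$ and
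$g\in E_F$. Thus Lemma~\ref{construct} applies with $m=2+81\delta^{-6}$, which
does not depend on $n$.

If $\normcb{u}\le K\norm{u}\norm{u^{-1}}^d$ for all $u$, then letting
$n\to\infty$ gives $c^4\le K(c+\kappa(c+c^2))^d$ for all $c\ge1$. Hence $d\ge2$,
and $K\ge\kappa^{-2}$ if $d=2$. Let $\delta\to0$ and use \eqref{abelian}.
\end{proof}

\subsection{An Application to Representations of $C^*$-Algebras}

So far the upper bounds have used only words in which $X$ occurs once.
Repeated occurrences bring in the spectral radius $r(\cdot)$. For
$X\in M_n(\B)$, put
\[ \tau(X)=\sup\{r(XY):Y\in M_n(\B)\text{ has length one}\}. \]
For such $Y$, the entries of $(XY)^k$ are words of type $(k,k)$, and one of them
has norm at least $r(XY)^k/n$. Hence $\tau(X)\le\mu_1(X)$. Moreover,
isomorphisms preserve spectral radii, so every bounded isomorphism $v$ of $\B$
onto an operator algebra satisfies
\begin{equation}\label{spec}
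\tau(X)=\sup_Yr(v(X)v(Y))\le\norm{v}\norm{v(X)}.
\end{equation}

\begin{lemma}\label{transitive}
Let $\pi:\B\to B(\H)$ be a bounded homomorphism. Suppose that for all unit
vectors $\xi,\eta\in\H$ there is $x\in\B$ with $\norm{x}\le c$ and
$\pi(x)\xi=\eta$. Then $\norm{\pi(X)}\le c\,\tau(X)$ for all $X\in M_n(\B)$.
\end{lemma}

\begin{proof}
Suppose $\pi(X)\eta=s\xi$, where $s>0$ and $\xi,\eta\in\H^n$ are unit vectors.
Write $\xi=(a_i\xi_i)_i$ and $\eta=(b_j\eta_j)_j$, with $a_i,b_j\ge0$ and
$\xi_i,\eta_j$ unit vectors. Choose contractions $x_{ji}\in\B$ with
$\pi(x_{ji})\xi_i=\eta_j/c$, and put $Y=(a_ib_jx_{ji})_{j,i}$. Then
$Y=\alpha\operatorname{diag}(x_{ji})\beta$, where
\[ \alpha_{j',(j,i)}=\delta_{j'j}a_i,\qquad\beta_{(j,i),i'}=\delta_{ii'}b_j. \]
Both $\alpha^*$ and $\beta$ are isometries, so $Y$ has length one. Also
$\pi(Y)\xi=\eta/c$. Thus $s/c$ is an eigenvalue of $\pi(XY)$, and
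$r(XY)\ge s/c$.
\end{proof}

For a faithful bounded representation $v$ of a $C^*$-algebra, Pitts showed that
the range is closed, that $\norm{v^{-1}}\le\norm{v}^3$, and that
$\normcb{v^{-1}}\le\norm{v^{-1}}\norm{v}^4$
\cite[Theorems~2.5 and~2.6]{Pitts}. The solution of Kadison's similarity
problem in the preprint~\cite{OpenAI} allows one to bound $\normcb{v^{-1}}$
through $\normcb{v}$ instead. For $B(\ell^2)$, however, a bound on $\normcb{v}$
requires the third power of $\norm{v}$ \cite{PisierDeg}. The optimal bound is
linear, and its proof uses no similarity theorem.

\begin{theorem}\label{cstar}
Every $C^*$-algebra $\B$ is $1$-normed in degree $1$, and every faithful bounded
representation $v$ of $\B$ satisfies
\[ \normcb{v^{-1}}\le\norm{v}. \]
For $\B=B(\ell^2)$ and each $b\ge1$, there is such a $v$ with $\norm{v^{-1}}=1$
and $\normcb{v^{-1}}=\norm{v}=b$.
\end{theorem}

\begin{proof}
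By Kadison's transitivity theorem, Lemma~\ref{transitive} applies with $c=1$ to
every irreducible $*$-representation. Hence $\tau(X)=\norm{X}$. The range of $v$
is closed, so the inequality follows from \eqref{spec}, whose proof does not
use identity elements.

For the last assertion, identify $\B$ with $B(\ell^2\oplus\ell^2)$. For
$F\subseteq\ell^2$ with $\dim F\le2$, let $S_F=(P_F+b^{-1}P_F^\perp)\oplus I$, and
put $v(w)=\bigoplus_FS_FwS_F^{-1}$. Clearly $\norm{v}\le b$. As in the proof of
Lemma~\ref{construct}, $\norm{v(w)}\ge\norm{w}$, and the norm one matrix $X$
defined there has $\norm{v(X)}\le(b^{-2}+2/n)^{1/2}$. Letting $n\to\infty$ gives
$\normcb{v^{-1}}\ge b$.
\end{proof}

\subsection{An Application to Noncommutative Disk Algebras}

Let $2\le m<\infty$, and let $\F$ be the full Fock space, with orthonormal basis
$(e_w)$ indexed by the free monoid on $m$ letters. The left creation operators
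generate the norm closed unital algebra $\fA_m$, Popescu's noncommutative disk
algebra, and the weakly closed algebra $\fL_m$. The only self-adjoint elements
of $\fL_m$ are scalars. The scalars do not $\lambda$-norm either algebra for any
$\lambda>0$: the column of all monomials of degree $N$ has norm $m^{N/2}$, while
its scalar compressions have norm at most one. So the hypothesis of
\eqref{pitts} fails.

Shamovich~\cite{Sham} has shown that the automorphism group of $\fL_m$ is
generated by inner and unitarily implemented automorphisms, so automorphisms
are completely bounded. In the next result the domain of $u$ is arbitrary.

\begin{theorem}\label{free}
The algebras $\fA_m$ and $\fL_m$ are $1$-normed in degree $1$. Every bounded
isomorphism $u$ of an operator algebra onto either of them satisfies
$\normcb{u}\le\norm{u^{-1}}$.
\end{theorem}

We use two known facts. First, let $Z=(Z_1,\dots,Z_m)$ be a row of $k\times k$
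matrices with $\norm{Z}<1$. For $x\in\fL_m$ with $xe_\emptyset=\sum x_we_w$, put
$x(Z)=\sum x_wZ_w$. This is multiplicative in $x$ and holomorphic in $Z$, and
$\norm{X}=\sup_{k,Z}\norm{X(Z)}$ for matrices $X$ over $\fL_m$
\cite{Popescu,SSS}. Second, if $J$ is a weakly closed ideal of $\fL_m$, then
$\norm{x+J}$ is the norm of the compression of $x$ to $(J\F)^\perp$ \cite{DP}.
Our use of irreducible coisometries was suggested by the structure theory
in~\cite{DKS}.

\begin{proof}
By \eqref{spec} and the inequality $\tau\le\mu_1$, it suffices to prove that
$\norm{X(Z)}\le\tau(X)$ for all $Z$.

Call a row $T$ of $k\times k$ matrices \emph{good} if $\sum T_iT_i^*=I$ and the
$T_i$ generate $M_k$ as a unital algebra. By the singular value decomposition
and the maximum principle, a holomorphic function on the closed row ball
attains its maximum norm at a coisometry. Since $m\ge2$, there are $k^2$
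monomials which form a basis of $M_k$ at some row. Their determinant is a
nonzero polynomial, so it does not vanish identically on the coisometries. The
coisometries form a connected real analytic manifold, so the good rows are
dense among them. It is therefore enough to consider $Z=zT$, with $T$ good and
$0<|z|<1$.

Put $\Phi(y)=\sum T_iyT_i^*$. The kernel of a positive fixed point of $\Phi$ is
invariant under every $T_i^*$, so the fixed points are the scalars. The Abel
means of the powers of $\Phi$ thus converge to $y\mapsto\tr(\rho y)I$, where
$\rho$ is a density matrix with $\rho=\sum T_i^*\rho T_i$. The kernel of $\rho$ is
invariant under every $T_i$, so $\rho$ is invertible.

Give $M_k$ the Hilbert--Schmidt inner product. Define a bounded surjection
$\Lambda:\F\to M_k$ by $\Lambda e_w=Z_w$. It satisfies
$\Lambda(xf)=x(Z)\Lambda f$. The ideal $J=\{x\in\fL_m:x(Z)=0\}$ is weakly closed,
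and $\overline{J\F}\subseteq\ker\Lambda$. Since $J$ has codimension $k^2$ and
$e_\emptyset$ is cyclic, $\overline{J\F}$ has codimension at most $k^2$. Hence
$\overline{J\F}=\ker\Lambda$. Put $G=(1-|z|^2)\Lambda\Lambda^*$, and let $L_y$
denote left multiplication by $y$ on $M_k$. The distance formula of~\cite{DP}
becomes
\begin{equation}\label{dist}
\norm{x+J}=\norm{G^{-1/2}L_{x(Z)}G^{1/2}}.
\end{equation}
For $\xi,\zeta,\xi',\zeta'\in\bbC^k$, as $|z|\to1$ we have
\[ \langle G(\xi\zeta^*),\xi'\zeta'^*\rangle
=(1-|z|^2)\sum_{N\ge0}|z|^{2N}\,\xi'^*\Phi^N(\zeta'\zeta^*)\xi
\longrightarrow(\xi'^*\xi)(\zeta^*\rho\zeta')
=\langle\xi\zeta^*\rho,\xi'\zeta'^*\rangle. \]
So $G$ converges to right multiplication by $\rho$, which is invertible and
commutes with every $L_y$.

Let $\eps>0$. By \eqref{dist}, for $|z|$ close enough to one, every contraction
in $M_k$ equals $x(zT)$ for some $x\in\fL_m$ with $\norm{x}\le1+\eps$. The same
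holds for $\fA_m$, with $1+2\eps$. Indeed, Ces\`aro means show that the image in
$M_k$ of the unit ball of $\fA_m$ is dense in that of $\fL_m$, so these two convex
sets have the same interior. In either algebra, Lemma~\ref{transitive} gives
$\norm{X(zT)}\le(1+2\eps)\tau(X)$ for $|z|$ close to one. By the maximum
principle this holds for all $|z|<1$. Let $\eps\to0$.
\end{proof}

\subsection{Algebras of Large Norming Degree}

All the algebras considered so far have degree at most four. We finish by
showing that the exponent in Theorem~\ref{main} must depend on $\B$.

\begin{example}
For every integer $L\ge1$ there is an operator algebra $\B$ with
$L\le\deg\B\le6L+1$.

Let $p=2L$ and fix $n$. Put $V_j=(\bbC^n)^{\otimes j}$ and
$V=V_1\oplus\cdots\oplus V_p$. Let $\T\subseteq B(V)$ be the algebra of upper
triangular block matrices whose $(i,j)$ block lies in
$I_{V_{i-1}}\otimes B(V_{j-i+1},V_1)$. Put $\K_j=\ell^2\otimes V_j$, and let $\T$
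act by ampliation on $\K=\K_1\oplus\cdots\oplus\K_p$. Let $\B_n$ be the algebra of
operators
\[ w=\begin{pmatrix}x&\xi\\0&s\end{pmatrix}\oplus\bigoplus_{\eta\in\K_p}
\left.\begin{pmatrix}t&f\\0&x\end{pmatrix}\right|_{\bbC\oplus\T\eta}
\qquad(x\in\T,\ \xi\in V,\ f\in\K^*,\ s,t\in\bbC). \]
Write $\pi(w)$ for the first summand, which acts on $V\oplus\bbC$. Every vector
of $\K_j$ lies in some $\T\eta$, so $\norm{f}\le p\norm{w}$ and $\B_n$ is closed.
We embed $\pi(\B_n)$ isometrically in $\B_n$ by taking $t=f=0$, and $\T$ by taking
$\xi=s=0$ as well. Let $\B$ be the $\ell^\infty$ sum of the $\B_n$.

\emph{The upper bound.} Let $X\in M_k(\B_n)$. The algebra $\pi(\B_n)$ contains
all operators with range in $V_1$ and all operators vanishing on $V$. A row or
column whose entries $y_i$ satisfy $\sum\norm{y_i}^2\le1$ has length one. Using
rows and columns of rank one operators, we get $\norm{\pi(X)}\le\mu_2(X)$. The
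scalar matrix $t(X)$ has norm at most $\mu_0(X)$.

It remains to estimate $f(X)$. The space $\T\eta$ is the orthogonal sum of its
intersections with the $\K_j$. The $j$th of these is $W\otimes V_1$, where
$W\subseteq\K_{j-1}$ and $\dim W\le\dim V_{p-j+1}$. By the Schmidt decomposition,
any unit vector $\zeta\in(W\otimes V_1)^k$ equals $C\eta'$, for some unit vector
$\eta'\in\K_p$ and some contractive column $C$ over the $(j,p)$ block of $\T$.

Such a column factors as $Y\Gamma$. Here $Y$ is a contractive matrix over the
diagonal block $I_{V_{j-1}}\otimes M_n$, and $\Gamma$ is a product of ampliations
of the $p-j$ columns
\[ (I_{V_i}\otimes e_r^*)_{r=1}^n=\operatorname{diag}(I_{V_i}\otimes e_1^*)\,
(I_{V_i}\otimes e_{1r})_{r=1}^n\qquad(j\le i<p). \]
Each of these is a limit of columns of length three, by Lemma~\ref{columns}(a).
Also $Y$ is the product of an ampliation of the row $(e_{r1})_r$, a scalar
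contraction, and an ampliation of the column $(e_{1r})_r$. So $Y$ is a limit of
matrices of length four, and $C$ is a limit of columns of length at most $3p+1$.
For a scalar unit row $\alpha$ we obtain
\[ |\alpha f(X)\zeta|=|f(\alpha XC)\eta'|\le\norm{\alpha XC}\le\mu_{3p+1}(X). \]
Summing over $j$ and adding the diagonal part gives
$\norm{X}\le(p+1)\mu_{3p+1}(X)$. The constant is independent of $n$, so
$\deg\B\le3p+1$.

\emph{The lower bound.} Fix $\kappa>0$. We claim that every finite dimensional
$F\subseteq\K$ is contained in a subspace $F'$ with
\begin{equation}\label{grow}
\dim F'\le(1+p^2n^2\kappa^{-2})\dim F,\qquad
\norm{P_{F'}^\perp xP_F}\le p^2\kappa\norm{x}\quad(x\in\T).
\end{equation}
For $i\le j$, compress $P_F$ to $\K_j=\K_{i-1}\otimes V_{j-i+1}$ and take the
partial trace over the second factor. This gives a positive operator on
$\K_{i-1}$ of trace at most $\dim F$. Its spectral subspace $W_{ij}$ for
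$(\kappa^2/n,\infty)$ has dimension at most $n\kappa^{-2}\dim F$. For any
contractive functional $g$ on $V_{j-i+1}$, we have
$\norm{(P_{W_{ij}}^\perp\otimes g)P_{\K_j}P_F}\le\kappa/\sqrt n$. A contraction
into $V_1$ is a column of $n$ such functionals. So the $(i,j)$ block of a
contraction in $\T$ maps the unit ball of $F$ to within $\kappa$ of
$W_{ij}\otimes V_1$. Thus $F'=F+\sum_{i\le j}W_{ij}\otimes V_1$ satisfies
\eqref{grow}.

Fix $c\ge1$. For a unit vector $\zeta\in\K$, let $F_{-1}=0$, $F_0=\bbC\zeta$,
$F_l=F_{l-1}'$ for $0<l<L$, and $F_L=\K$. Let $Q_l$ be the projection onto
$F_l\ominus F_{l-1}$, and put $S_\zeta=\sum_{l=0}^Lc^{-l}Q_l$. By \eqref{grow},
$\norm{Q_jxQ_i}\le p^2\kappa\norm{x}$ for $j\ge i+2$. Subtract these blocks from
$x$ and apply Lemma~\ref{levels} to the adjoint of what remains. If $\kappa$ is
small enough, depending only on $c$ and $L$, this gives
$\norm{S_\zeta^{-1}xS_\zeta}\le2c\norm{x}$ for all $x\in\T$. Since
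$S_\zeta\zeta=\zeta$, the homomorphism
\[ v(w)=\pi(w)\oplus\bigoplus_\zeta
\begin{pmatrix}t&fS_\zeta\\0&S_\zeta^{-1}xS_\zeta\end{pmatrix} \]
satisfies $\frac12\norm{w}\le\norm{v(w)}\le(2c+p)\norm{w}$.

Take $\eta\in\ell^2\otimes V_p$ of Schmidt rank $n^p$. Then $\T\eta\cap\K_1$ has an
orthonormal basis $\xi_1,\dots,\xi_N$ with $N=n^{p+1}$. Let $X$ be the row over
$\B_n$ whose $i$th entry has $f=N^{-1/2}\xi_i^*$ and all other coordinates zero.
Then $\norm{X}=1$. As $\dim F_{L-1}=O(n^{2L-2})$ uniformly in $\zeta$,
\[ \norm{v(X)}^2=\sup_\zeta\frac1N\sum_i\norm{S_\zeta\xi_i}^2
\le c^{-2L}+O(n^{-3}). \]
Summing over $n$ and inverting, we obtain an isomorphism $u$ onto $\B$ with
$\norm{u}\le2$, $\norm{u^{-1}}\le2c+p$ and $\normcb{u}\ge c^L$. Since $c$ is
arbitrary, $\deg\B\ge L$.
\end{example}

Pisier's similarity degree, when finite, is an integer, and the infimum defining
it is attained~\cite{PisierDeg}. We do not know whether the analogy extends this
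far.

\begin{question}
If $\deg\B$ is finite, must it be an integer, and does Theorem~\ref{main}(iii)
hold with $d=\deg\B$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BP} D.~P. Blecher and V.~I. Paulsen, \emph{Explicit construction of
universal operator algebras and applications to polynomial factorization},
Proc. Amer. Math. Soc. \textbf{112} (1991), 839--850.

\bibitem{BRS} D.~P. Blecher, Z.-J. Ruan, and A.~M. Sinclair, \emph{A
characterization of operator algebras}, J. Funct. Anal. \textbf{89} (1990),
188--201.

\bibitem{DKS} K.~R. Davidson, D.~W. Kribs, and M.~E. Shpigel, \emph{Isometric
dilations of non-commuting finite rank $n$-tuples}, Canad. J. Math. \textbf{53}
(2001), 506--545.

\bibitem{DP} K.~R. Davidson and D.~R. Pitts, \emph{Nevanlinna--Pick
interpolation for non-commutative analytic Toeplitz algebras}, Integral
Equations Operator Theory \textbf{31} (1998), 321--337.

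\bibitem{Dickson} L.~Dickson, \emph{A Kadison Kastler row metric and
intermediate subalgebras}, arXiv:1404.3070 (2014).

\bibitem{OpenAI} OpenAI, \emph{Kadison's similarity theorem through uniform
derivation estimates}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Paulsen} V.~I. Paulsen, \emph{Completely bounded maps and operator
algebras}, Cambridge University Press, 2002.

\bibitem{PisierDeg} G.~Pisier, \emph{The similarity degree of an operator
algebra}, St. Petersburg Math. J. \textbf{10} (1999), 103--146;
arXiv:math/9706211.

\bibitem{PisierSim} G.~Pisier, \emph{Similarity problems and completely bounded
maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{PisierOS} G.~Pisier, \emph{Introduction to operator space theory},
Cambridge University Press, 2003.

\bibitem{Pitts} D.~R. Pitts, \emph{Norming algebras and automatic complete
boundedness of isomorphisms of operator algebras}, Proc. Amer. Math. Soc.
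\textbf{136} (2008), 1757--1768; arXiv:math/0609604.

\bibitem{PSS} F.~Pop, A.~M. Sinclair, and R.~R. Smith, \emph{Norming
$C^*$-algebras by $C^*$-subalgebras}, J. Funct. Anal. \textbf{175} (2000),
168--196.

\bibitem{Popescu} G.~Popescu, \emph{Free holomorphic functions on the unit ball
of $B(\H)^n$}, J. Funct. Anal. \textbf{241} (2006), 268--333.

\bibitem{SSS} G.~Salomon, O.~M. Shalit, and E.~Shamovich, \emph{Algebras of
bounded noncommutative analytic functions on subvarieties of the noncommutative
unit ball}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8639--8690.

\bibitem{Sham} E.~Shamovich, \emph{Similarity preserving noncommutative maps},
arXiv:2611.28428 (2026).

\end{thebibliography}

\end{document}
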